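\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,geometry}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\providecommand{\set}[1]{\{#1\}}
\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\norm}[1]{\lVert#1\rVert}
\providecommand{\ip}[1]{\langle#1\rangle}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bA}{\mathbf{A}}
\newcommand*{\tran}{^{\mathsf{T}}}
\renewcommand{\vec}[1]{\boldsymbol{#1}}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Green's function bounds]{A short proof of the Green's function bounds for elliptic equations with singular lower order coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

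\begin{abstract}
Kim and Sakellaris constructed Green's function for $Lu=-\dv(\bA\nabla u+\vec bu)+\vec c\cdot\nabla u+du$ when $d\ge\dv\vec b$, and proved pointwise and Lorentz bounds without coercivity or smallness assumptions. We give a short proof of their theorem, in both the subcritical and the critical case. The pointwise bound is deduced from the Lorentz bounds by one choice of test functions. The proof uses no De Giorgi or Moser iteration, no rearrangements, and no approximation of the coefficients or the domain.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $n\ge3$ and $\Omega\subset\bR^n$ is a domain of finite measure. We study the operator
\[
Lu=-\dv(\bA\nabla u+\vec bu)+\vec c\cdot\nabla u+du
\]
and its adjoint $L\tran v=-\dv(\bA\tran\nabla v+\vec cv)+\vec b\cdot\nabla v+dv$. The matrix $\bA$ is measurable, not necessarily symmetric, and for some $\lambda,\Lambda>0$ it satisfies
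\begin{equation}\label{eq:ell}
\bA(x)\vec\xi\cdot\vec\xi\ge\lambda\abs{\vec\xi}^2,\qquad \abs{\bA(x)\vec\xi}\le\Lambda\abs{\vec\xi},\qquad x\in\Omega,\ \vec\xi\in\bR^n.
\end{equation}
The hypotheses on the other coefficients are
\begin{equation}\label{eq:low}
\vec b,\vec c\in L^n(\Omega),\qquad d\in L^{n/2}(\Omega),\qquad d-\dv\vec b\ge0\ \text{ as a distribution}.
\end{equation}

The main theorem of Kim and Sakellaris \cite[Theorem 6.12]{KS} concerns the subcritical case, where $\vec b-\vec c\in L^p(\Omega)$ for some $p>n$. It says that $L$ has a Green's function $G$, and that
\begin{equation}\label{eq:intro}
G(x,y)\le C\abs{x-y}^{2-n},\qquad \norm{\nabla G(\cdot,y)}_{L^{\frac n{n-1},\infty}(\Omega)}\le C,
\end{equation}
with $C=C(n,p,\lambda,\Lambda,\norm{\vec b-\vec c}_p,\abs\Omega)$. The purpose of this article is to give a short proof; see Theorem~\ref{thm:sub}. It includes the bounds for the adjoint Green's function $g$ and the relation $G(x,y)=g(y,x)$.

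In the critical case, where only \eqref{eq:ell} and \eqref{eq:low} are assumed, it is shown in \cite[Theorems 7.2 and 7.9]{KS} that $g$ still satisfies Lorentz bounds, and that \eqref{eq:intro} holds if also $d\ge\dv\vec c$. Our argument gives these results with no further work; see Theorem~\ref{thm:crit}. We do not reprove the application to Dini coefficients in \cite[Section 8]{KS}; see Remark~\ref{rmk:dini}.

Let us recall the earlier work. Without lower order terms, the bounds \eqref{eq:intro} go back to Littman, Stampacchia and Weinberger \cite{LSW} and to Gr\"uter and Widman \cite{GW}. The proof in \cite{KS} follows \cite{GW}. It uses Moser iteration, comparison with auxiliary operators near the boundary, and mollification of the coefficients. Two other proofs appeared later, both with scale invariant constants and in greater generality. Sakellaris \cite{Sak} treats $\vec b-\vec c\in L^{n,1}$ by decreasing rearrangements, first for Lipschitz lower order coefficients and then by approximation. Mourgoglou \cite{Mou} develops a De Giorgi--Nash--Moser theory for $L$ and then uses the construction of Hofmann and Kim \cite{HK}. For other classes of drifts, see Hara \cite{Hara} and Mayboroda and Pacati \cite{MP}.

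The present proof is simpler than those in \cite{KS,Sak,Mou} in three respects.
\begin{enumerate}[i)]
\item The pointwise bound follows directly from the Lorentz bounds. Given $Lu=f$ and $L\tran v=\phi$, we test the first equation with $\eta^2uv$ and the second with $\eta^2u^2$. For a suitable cutoff $\eta$, this bounds $\norm{\eta u}_\infty^2$ by a lower power of $\norm{\eta u}_\infty$. No regularity theory is needed, and the boundary needs no separate treatment.
\item Solvability, positivity and all the Lorentz bounds rest on one elementary inequality of Gronwall type.
\item The estimates are proved for the given coefficients in the given domain. The symmetry relation then reduces to Fubini's theorem.
\end{enumerate}
Beyond basic facts on Lebesgue and Sobolev spaces, we quote only the Lax--Milgram theorem, the method of continuity, the Dunford--Pettis theorem and Lebesgue's differentiation theorem.

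Several ingredients are borrowed, and item ii) is a condensed form of known arguments. Cutting the range of a solution into slices on which the drift is small is an idea of Bottaro and Marina \cite{BM}. It was applied to measure data by Betta, Mercaldo, Murat and Porzio \cite{BMMP}, and to the operator $L$ in \cite{Mou}. We state it in Lemma~\ref{lem:gron} as a Gronwall inequality of a kind used for dispersive equations \cite{FXC}. Lemma~\ref{lem:weak} is due to B\'enilan et al.\ \cite{B6}.

As for item i), testing with a solution times a Green's function is classical, see \cite{HW}, but there the pointwise bound for Green's function is an input. Local boundedness is also derived from Green's function estimates in \cite{KK} and \cite[Section 7]{Sak}, after the pointwise bound is available. Absorbing errors with a high power of a cutoff is familiar from Bernstein's method. Our contribution is to combine these devices so that the pointwise bound is the output (Proposition~\ref{prop:point}); we are not aware of an earlier argument of this form.

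Section~\ref{sec2} contains notation and two lemmas of real analysis. In Section~\ref{sec3} we estimate the variational solutions, and in Section~\ref{sec4} we transfer the estimates to Green's function. Sections~\ref{sec5} and~\ref{sec6} complete the proof in the subcritical and the critical case.

\section{Preliminaries}\label{sec2}

\subsection{Definitions}
Conditions \eqref{eq:ell}, \eqref{eq:low} and $\abs\Omega<\infty$ are in force in all statements. Integrals and norms are taken over $\Omega$ unless another set is shown. We put
\[
\vec\beta=\vec c-\vec b.
\]
A constant that depends on a norm of $\vec\beta$ will depend only on an upper bound for that norm.

We equip $W_0^{1,2}(\Omega)$ with the norm $\norm{\nabla u}_2$, denote its dual by $W^{-1,2}(\Omega)$, and write the Sobolev inequality as $\norm u_{2^*}\le C_n\norm{\nabla u}_2$, where $2^*=\frac{2n}{n-2}$. For $u\in W_0^{1,2}(\Omega)$ and $0\le k\le\infty$, the truncation
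\[
u_k=\min(u^+,k)
\]
belongs to $W_0^{1,2}(\Omega)$, and $\nabla u_k=\chi_{\set{0<u<k}}\nabla u$. Recall also that $\nabla u=0$ a.e.\ on each set $\set{u=s}$.

The bounded operators $L,L\tran:W_0^{1,2}(\Omega)\to W^{-1,2}(\Omega)$ are defined by $\ip{Lu,v}=\ip{L\tran v,u}=\alpha(u,v)$, where $\alpha$ is the usual bilinear form. By the product rule it can be written as
\begin{equation}\label{eq:form}
\alpha(u,v)=\int\left(\bA\nabla u\cdot\nabla v+v\,\vec\beta\cdot\nabla u\right)+\mu(uv),\qquad \mu(\varphi):=\int(\vec b\cdot\nabla\varphi+d\varphi).
\end{equation}
The sign condition in \eqref{eq:low} enters only through the inequality
\begin{equation}\label{eq:sign}
\mu(uv)\ge0\quad\text{if }u,v\in W_0^{1,2}(\Omega)\text{ and }uv\ge0.
\end{equation}
To see this, note that by the H\"older and Sobolev inequalities $uv\in W_0^{1,n/(n-1)}(\Omega)$ and $\mu$ is continuous on that space. Its nonnegative elements are limits of nonnegative functions in $C_c^\infty(\Omega)$, on which $\mu\ge0$.

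The quasinorm of $L^{\sigma,\infty}(\Omega)$ is $\norm h_{\sigma,\infty}=\sup_{t>0}t\,\abs{\set{\abs h>t}}^{1/\sigma}$. By Fatou's lemma it is lower semicontinuous under a.e.\ convergence. Integrating the distribution function gives
\begin{equation}\label{eq:kol}
\norm h_{L^q(E)}\le C(q,\sigma)\,\abs E^{\frac1q-\frac1\sigma}\norm h_{\sigma,\infty},\qquad 1\le q<\sigma,\quad E\subset\Omega.
\end{equation}
We abbreviate
\[
[u]=\norm u_{\frac n{n-2},\infty}+\norm{\nabla u}_{\frac n{n-1},\infty}.
\]

\subsection{Two lemmas}

\begin{lemma}\label{lem:weak}
Let $0\le w\in W_0^{1,2}(\Omega)$ and $a\ge0$. If $\norm{\nabla w_k}_2^2\le ak$ for all $k\in(0,\infty)$, then $[w]\le C(n)\,a$.
\end{lemma}
\begin{proof}
The case $a=0$ is trivial. Otherwise, replacing $w$ by $w/a$, we may assume $a=1$. The Sobolev inequality for $w_k$ gives $k^2\abs{\set{w\ge k}}^{\frac{n-2}n}\le C_n^2k$, which is the bound for $w$. Next,
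\[
\abs{\set{\abs{\nabla w}>t}}\le\abs{\set{w\ge k}}+t^{-2}\norm{\nabla w_k}_2^2\le Ck^{-\frac n{n-2}}+kt^{-2},
\]
and the choice $k=t^{\frac{n-2}{n-1}}$ gives the bound for $\nabla w$.
\end{proof}

The next lemma takes the place of a smallness assumption.

\begin{lemma}\label{lem:gron}
Let $E\subset\bR^n$ and $\psi:E\to\bR$ be measurable, with $\abs{\set{\psi=s}}=0$ for every $s$, and put $E_s=\set{x\in E:\psi(x)<s}$. Let $p,q,\rho\in[1,\infty)$ satisfy $\frac1\rho=\frac1p+\frac1q$, and let $\gamma\in L^p(E)$, $h\in L^q(E)$, $a\ge0$. If
\[
\norm h_{L^q(E_s)}\le Y(s):=a+\norm{\gamma h}_{L^\rho(E_s)}\quad\text{for all }s\in[-\infty,\infty],
\]
then $Y(\infty)\le2^Na$ for any integer $N>(2\norm\gamma_{L^p(E)})^p$.
\end{lemma}
\begin{proof}
The function $s\mapsto\int_{E_s}\abs\gamma^p$ is continuous. Hence there are $-\infty=s_0\le\dots\le s_N=\infty$ such that $\gamma$ has $L^p$ norm at most $\frac12$ on each slice $E_{s_j}\setminus E_{s_{j-1}}$. By the triangle and H\"older inequalities,
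\[
Y(s_j)\le Y(s_{j-1})+\tfrac12\norm h_{L^q(E_{s_j})}\le Y(s_{j-1})+\tfrac12Y(s_j).
\]
Since $Y$ is finite, $Y(s_j)\le2Y(s_{j-1})$. Finally, $Y(s_0)=a$.
\end{proof}

\section{Estimates for variational solutions}\label{sec3}

\subsection{Solvability and a Lorentz bound}
The form $\alpha$ need not be coercive, but the following substitute holds.

\begin{lemma}\label{lem:coer}
For $v\in W_0^{1,2}(\Omega)$ and $0<k\le\infty$, we have
\[
\norm{\nabla v_k}_2^2\le C\sup_{0\le s\le k}\alpha(v_s,v),
\]
where $C$ depends only on $n$, $\lambda$ and $\norm{\vec\beta}_n$.
\end{lemma}
\begin{proof}
The supremum is finite, and it is nonnegative because $v_0=0$. Write it as $\lambda a^2$ with $a\ge0$. Let $E=\set{0<v<k,\ \nabla v\ne0}$ and $E_s=E\cap\set{v<s}$. For $0\le s\le k$ we have $v_sv\ge0$, so \eqref{eq:form} and \eqref{eq:sign} give
\[
\lambda a^2\ge\alpha(v_s,v)\ge\lambda\norm{\nabla v_s}_2^2-\norm{\vec\beta v}_{L^2(E_s)}\norm{\nabla v_s}_2.
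\]
Hence $\norm{\nabla v_s}_2\le a+\lambda^{-1}\norm{\vec\beta v}_{L^2(E_s)}$. Put $\gamma=C_n\abs{\vec\beta}/\lambda$. Since $v=v_s$ on $E_s$,
\[
\norm v_{L^{2^*}(E_s)}\le C_n\norm{\nabla v_s}_2\le C_na+\norm{\gamma v}_{L^2(E_s)}.
\]
Also $E_s=\emptyset$ for $s\le0$ and $E_s=E$ for $s\ge k$. So Lemma~\ref{lem:gron} applies with $\psi=h=v$ and $(p,q,\rho)=(n,2^*,2)$, and it bounds the right-hand side by $2^NC_na$. Taking $s=k$, we get $\norm{\nabla v_k}_2\le2^Na$.
\end{proof}

We say that a linear operator $R:L^\infty(\Omega)\to W_0^{1,2}(\Omega)$ \emph{satisfies the Lorentz bounds with constant $K$} if
\begin{equation}\label{eq:lor}
[Rf]\le K\norm f_1\quad\text{whenever }0\le f\in L^\infty(\Omega).
\end{equation}

\begin{proposition}\label{prop:solve}
The operators $L$ and $L\tran$ are isomorphisms from $W_0^{1,2}(\Omega)$ onto $W^{-1,2}(\Omega)$. The inverses $T=L^{-1}$ and $S=(L\tran)^{-1}$ map nonnegative bounded functions to nonnegative functions, and
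\begin{equation}\label{eq:dual}
\int\phi\,Tf=\int f\,S\phi,\qquad f,\phi\in L^\infty(\Omega).
\end{equation}
Moreover, $S$ satisfies the Lorentz bounds with a constant depending only on $n$, $\lambda$ and $\norm{\vec\beta}_n$.
\end{proposition}
\begin{proof}
We have $\alpha(v_s,v)=\ip{L\tran v,v_s}\le\norm{L\tran v}_{W^{-1,2}}\norm{\nabla v^+}_2$. Lemma~\ref{lem:coer} with $k=\infty$, applied to $v$ and $-v$, therefore gives
\[
\norm{\nabla v}_2\le C\norm{L\tran v}_{W^{-1,2}}.
\]
The same constant works if $\vec b,\vec c,d$ are multiplied by $\tau\in[0,1]$, since this preserves \eqref{eq:low}. For $\tau=0$ the operator is onto, by the Lax--Milgram theorem. The method of continuity \cite[Theorem 5.2]{GT} states that if a segment of bounded operators between Banach spaces is uniformly bounded below and one endpoint is onto, then so is the other. Thus $L\tran$ is an isomorphism, and so is its adjoint $L$. Both sides of \eqref{eq:dual} equal $\alpha(Tf,S\phi)$.

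Now let $v=S\phi$ with $\phi\in L^\infty(\Omega)$, so that $\alpha(v_s,v)=\int\phi v_s$. If $\phi\le0$, Lemma~\ref{lem:coer} gives $v^+=0$. So $S$ preserves signs, and by \eqref{eq:dual} so does $T$. If $\phi\ge0$, the same lemma gives $\norm{\nabla v_k}_2^2\le Ck\norm\phi_1$, and Lemma~\ref{lem:weak} gives $[v]\le C\norm\phi_1$.
\end{proof}

\subsection{The pointwise bound}
The following proposition is the main step. The ball in it need not be contained in $\Omega$.

\begin{proposition}\label{prop:point}
Suppose that both $S$ and $T$ satisfy the Lorentz bounds with constant $K$. If $0\le f\in L^\infty(\Omega)$ vanishes in $\Omega\cap B_r(z)$, then
\[
Tf\le Cr^{2-n}\norm f_1\quad\text{a.e.\ in }\Omega\cap B_{r/2}(z),
\]
where $C$ depends only on $n$, $\lambda$, $\Lambda$, $\norm{\vec\beta}_n$ and $K$.
\end{proposition}
\begin{proof}
Let $0\le\phi\in L^\infty(\Omega)$ with $\norm\phi_1=1$, and put $u=Tf\ge0$ and $v=S\phi\ge0$. By \eqref{eq:dual} and \eqref{eq:kol},
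\[
\int\phi u=\int fv\le CK\abs\Omega^{2/n}\norm f_\infty.
\]
As $\phi$ is arbitrary, $u$ is bounded. Exchanging the roles of $S$ and $T$ shows that $v$ is bounded too. These two facts are used only qualitatively.

Put $B=\Omega\cap B_r(z)$ and
\[
\varepsilon=\frac1{2n},\qquad \eta(x)=\Bigl(\bigl(1-\abs{x-z}/r\bigr)^+\Bigr)^{2/\varepsilon},\qquad M=\norm{\eta u}_\infty<\infty.
\]
Since $0\le\eta\le1$ and $\abs{\nabla\eta}\le Cr^{-1}\eta^{1-\varepsilon/2}$, we have
\begin{equation}\label{eq:cut}
u^2\left(\eta\abs{\nabla\eta}+r\abs{\nabla\eta}^2\right)\le Cr^{-1}\eta^{2-\varepsilon}u^2\le Cr^{-1}M^{2-\varepsilon}u^\varepsilon\chi_B.
\end{equation}

Because $u$ and $v$ are bounded, $\eta^2u^2$ and $\eta^2uv$ belong to $W_0^{1,2}(\Omega)$. The equations for $v$ and $u$ give
\[
\alpha(\eta^2u^2,v)=\int\phi\,\eta^2u^2,\qquad \alpha(u,\eta^2uv)=\int f\eta^2uv=0.
\]
We subtract twice the second identity from the first and expand by \eqref{eq:form}. The terms $2\eta^2u\,\bA\nabla u\cdot\nabla v$ and $2\eta^2uv\,\vec\beta\cdot\nabla u$ cancel, and we are left with
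\begin{multline*}
\int\phi\,\eta^2u^2=2\int\eta u^2\left(\bA\nabla\eta\cdot\nabla v+v\,\vec\beta\cdot\nabla\eta\right)\\
-2\int v\left(\eta^2\bA\nabla u\cdot\nabla u+2\eta u\,\bA\nabla u\cdot\nabla\eta\right)-\mu(\eta^2u^2v).
\end{multline*}
Here $\mu(\eta^2u^2v)\ge0$ by \eqref{eq:sign}. The expression in parentheses in the second line is at least
\[
\lambda\abs{\eta\nabla u}^2-2\Lambda\abs{\eta\nabla u}\,\abs{u\nabla\eta}\ge-\lambda^{-1}\Lambda^2u^2\abs{\nabla\eta}^2.
\]
Since $v\ge0$, this eliminates $\nabla u$, and \eqref{eq:cut} yields
\begin{equation}\label{eq:key}
\int\phi\,\eta^2u^2\le\frac CrM^{2-\varepsilon}\int_Bu^\varepsilon W,\qquad W:=\abs{\nabla v}+\left(\abs{\vec\beta}+r^{-1}\right)v.
\end{equation}

Define $q$ and $q^*$ by $\frac1q=1-\varepsilon$ and $\frac1{q^*}=\frac1q-\frac1n$. Then $q<\frac n{n-1}$ and $q^*<\frac n{n-2}$. By H\"older's inequality, \eqref{eq:kol} and $[v]\le K$,
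\[
\norm W_{L^q(B)}\le\norm{\nabla v}_{L^q(B)}+\left(\norm{\vec\beta}_n+C\right)\norm v_{L^{q^*}(B)}\le Cr^{1-n\varepsilon}.
\]
We use $\int_Bu^\varepsilon W\le\norm u_{L^1(B)}^\varepsilon\norm W_{L^q(B)}$ in \eqref{eq:key} and take the supremum over $\phi$. This gives
\[
M^2\le CM^{2-\varepsilon}\left(r^{-n}\norm u_{L^1(B)}\right)^\varepsilon.
\]
As $M$ is finite, $M\le Cr^{-n}\norm u_{L^1(B)}$. By \eqref{eq:kol} and $[u]\le K\norm f_1$, we have $\norm u_{L^1(B)}\le Cr^2\norm f_1$. Since $\eta\ge2^{-4n}$ in $B_{r/2}(z)$, the proposition follows.
\end{proof}

\section{The construction of Green's function}\label{sec4}

We use the notion of Green's function from \cite[Definition 5.1]{KS}.

\begin{definition}\label{def:green}
Let $G$ and $g$ be measurable on $\Omega\times\Omega$, with $G(\cdot,y),g(\cdot,x)\in L^1(\Omega)$ for a.e.\ $y$ and $x$. They are \emph{Green's functions} for $L$ and for $L\tran$, respectively, if for every $\phi\in L^\infty(\Omega)$ we have, almost everywhere,
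\[
S\phi(y)=\int G(x,y)\phi(x)\,dx,\qquad T\phi(x)=\int g(y,x)\phi(y)\,dy.
\]
\end{definition}

This determines $G$ and $g$ up to null sets: let $\phi$ run over the indicator functions of boxes with rational vertices.

\begin{proposition}\label{prop:green}
There are Green's functions for $L$ and $L\tran$ with $G(x,y)=g(y,x)\ge0$ that have the following properties.
\begin{enumerate}[i)]
\item For all $x\in\Omega$, $[g(\cdot,x)]\le C(n,\lambda,\norm{\vec\beta}_n)$.
\item If $T$ satisfies the Lorentz bounds with constant $K$, then for all $x\ne y$ in $\Omega$,
\[
[G(\cdot,y)]\le K,\qquad G(x,y)\le C(n,\lambda,\Lambda,\norm{\vec\beta}_n,K)\,\abs{x-y}^{2-n}.
\]
\end{enumerate}
\end{proposition}
\begin{proof}
We use two classical facts about Bochner integrals. If $X$ is a separable reflexive Banach space, then every bounded linear map $R:L^1(\Omega)\to X$ has the form $Rf=\int f(y)\Gamma_y\,dy$ with $\Gamma\in L^\infty(\Omega;X)$ (the Dunford--Pettis theorem \cite[Chapter III]{DU}). Moreover, for a.e.\ $y$, the averages of $\Gamma$ over $B_\delta(y)$ converge to $\Gamma_y$ in $X$ as $\delta\to0$ (Lebesgue's theorem \cite[Section 2.3]{HNVW}).

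Suppose that $R\in\set{S,T}$ satisfies the Lorentz bounds with constant $K_R$. Fix $1<q<\frac n{n-1}$ and let $X=W_0^{1,q}(\Omega)$. By \eqref{eq:kol}, $R$ extends to a bounded map $L^1(\Omega)\to X$, and we obtain $\Gamma$ as above. Since $L^1(\Omega;L^1(\Omega))=L^1(\Omega\times\Omega)$, we may regard $\Gamma(x,y)=\Gamma_y(x)$ as an integrable function, and $Rf(x)=\int\Gamma(x,y)f(y)\,dy$ a.e. For a.e.\ $y$,
\begin{equation}\label{eq:conv}
Rf_\delta\to\Gamma(\cdot,y)\ \text{ in }W_0^{1,q}(\Omega),\qquad\text{where }f_\delta=\abs{B_\delta}^{-1}\chi_{B_\delta(y)}.
\end{equation}
Along a sequence $\delta\to0$, the functions and their gradients converge a.e. Hence $\Gamma(\cdot,y)\ge0$ and $[\Gamma(\cdot,y)]\le K_R$.

By Proposition~\ref{prop:solve} this applies to $R=S$. Call the resulting kernel $g$, and put $G(x,y)=g(y,x)$. The first formula in Definition~\ref{def:green} holds by construction. The second follows from it by \eqref{eq:dual} and Fubini's theorem. This proves existence, and i) for a.e.\ $x$.

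In case ii) we may also take $R=T$. The second formula in Definition~\ref{def:green} shows that the resulting kernel equals $G$ a.e., so $[G(\cdot,y)]\le K$ for a.e.\ $y$. Fix $y$ such that $Tf_\delta\to G(\cdot,y)$ as in \eqref{eq:conv}, and let $z\in\Omega\setminus\set y$ and $r=\frac12\abs{z-y}$. For small $\delta$, $f_\delta$ vanishes in $B_r(z)$. Proposition~\ref{prop:point} therefore gives
\[
G(x,y)\le Cr^{2-n}\le C\abs{x-y}^{2-n}\quad\text{for a.e.\ }x\in\Omega\cap B_{r/2}(z).
\]
Countably many of these balls cover $\Omega\setminus\set y$, so the bound holds a.e.\ in $\Omega\times\Omega$.

It remains to choose a representative. First set $G=0$ on the null set where a pointwise inequality fails. The Lorentz bounds then still hold for all poles outside a null set $Z\subset\Omega$. Set $G(x,y)=0$ also when $x\in Z$ or $y\in Z$, and keep $g(y,x)=G(x,y)$.
\end{proof}

\section{The subcritical case}\label{sec5}

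All that is left is to verify the Lorentz bounds for $T$. The argument is that of \cite{BMMP}, shortened by Lemma~\ref{lem:gron}.

\begin{lemma}\label{lem:T}
If $\vec\beta\in L^p(\Omega)$ with $p>n$, then $T$ satisfies the Lorentz bounds with a constant depending only on $n$, $p$, $\lambda$ and $\abs\Omega^{\frac1n-\frac1p}\norm{\vec\beta}_p$.
\end{lemma}
\begin{proof}
By H\"older's inequality we may assume $p<\infty$. Let $0\le f\in L^\infty(\Omega)$ and $u=Tf\ge0$. For $t\ge0$ put
\[
w=(u-t)^+,\qquad J(t)=\norm f_1+\int_{\set{u>t}}\abs{\vec\beta}\abs{\nabla u}.
\]
We test the equation with $w_k$. Since $uw_k\ge0$ and $0\le w_k\le k\chi_{\set{u>t}}$, \eqref{eq:form} and \eqref{eq:sign} give
\[
\lambda\norm{\nabla w_k}_2^2\le\int(f-\vec\beta\cdot\nabla u)\,w_k\le kJ(t).
\]
By Lemma~\ref{lem:weak},
\begin{equation}\label{eq:J}
[(u-t)^+]\le C(n,\lambda)\,J(t).
\end{equation}
The conjugate exponent $p'$ is less than $\frac n{n-1}$, so \eqref{eq:kol} implies
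\[
\norm{\nabla u}_{L^{p'}(\set{u>t})}\le C_0J(t),\qquad C_0=C(n,p,\lambda)\,\abs\Omega^{\frac1n-\frac1p}.
\]
This is the hypothesis of Lemma~\ref{lem:gron}, with $(q,\rho)=(p',1)$ and
\[
E=\set{u>0,\ \nabla u\ne0},\quad\psi=-u,\quad h=\abs{\nabla u},\quad\gamma=C_0\abs{\vec\beta},\quad a=C_0\norm f_1.
\]
Note that $h\in L^2(\Omega)\subset L^{p'}(\Omega)$. We conclude that $J(0)\le2^N\norm f_1$, and \eqref{eq:J} with $t=0$ gives \eqref{eq:lor}.
\end{proof}

We arrive at \cite[Theorems 6.10 and 6.12, Proposition 6.13]{KS}.

\begin{theorem}\label{thm:sub}
Let $\abs\Omega<\infty$, assume \eqref{eq:ell} and \eqref{eq:low}, and let $\vec b-\vec c\in L^p(\Omega)$ for some $p>n$. Then $L$ and $L\tran$ have Green's functions $G$ and $g$, unique up to null sets, and for all $x\ne y$ in $\Omega$,
\begin{gather}
0\le G(x,y)=g(y,x)\le C\abs{x-y}^{2-n},\label{eq:main1}\\
\norm{G(\cdot,y)}_{\frac n{n-2},\infty}+\norm{\nabla G(\cdot,y)}_{\frac n{n-1},\infty}\le C,\label{eq:main2}\\
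\norm{g(\cdot,x)}_{\frac n{n-2},\infty}+\norm{\nabla g(\cdot,x)}_{\frac n{n-1},\infty}\le C.\label{eq:main3}
\end{gather}
The constant $C$ depends only on $n$, $p$, $\lambda$, $\Lambda$ and $\abs\Omega^{\frac1n-\frac1p}\norm{\vec b-\vec c}_p$.
\end{theorem}
\begin{proof}
Combine Lemma~\ref{lem:T} with Proposition~\ref{prop:green}, and note that $\norm{\vec\beta}_n\le\abs\Omega^{\frac1n-\frac1p}\norm{\vec\beta}_p$.
\end{proof}

\begin{remark}
Under our standing assumptions, the proof also covers the condition $\vec\beta\in L^{n,1}(\Omega)$ of \cite{Sak}, with $C=C(n,\lambda,\Lambda,\norm{\vec\beta}_{n,1})$. Here $\norm\gamma_{n,1}=n\int_0^\infty\abs{\set{\abs\gamma>t}}^{1/n}\,dt$, so that $\norm\gamma_n\le C\norm\gamma_{n,1}$ and $\norm{\gamma h}_1\le\norm\gamma_{n,1}\norm h_{\frac n{n-1},\infty}$.

Indeed, Lemma~\ref{lem:gron} holds with $L^{n,1}$, $L^{\frac n{n-1},\infty}$, $L^1$ in place of $L^p$, $L^q$, $L^\rho$, and with $N>(2\norm\gamma_{n,1})^n$. By dominated convergence we can choose successive slices $D_j$ with $\norm{\gamma\chi_{D_j}}_{n,1}=\frac12$ until the remaining norm is at most $\frac12$. At most $N$ slices occur, because $\sum_j\norm{\gamma\chi_{D_j}}_{n,1}^n\le\norm\gamma_{n,1}^n$ by Minkowski's inequality. This version of the lemma applies directly to \eqref{eq:J}.
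\end{remark}

\begin{remark}\label{rmk:dini}
Under additional Dini conditions, \cite[Theorem 8.1]{KS} derives $\abs{\nabla_xG(x,y)}\le C\abs{x-y}^{1-n}$ from the $C^1$ estimates of \cite{DEK}. The properties of $G$ used there are \eqref{eq:main1} and the fact that, away from $y$, $G(\cdot,y)$ is a $W^{1,2}$ solution of $Lu=0$ vanishing on $\partial\Omega$. Our proof gives the latter as well. For small $\delta$, Proposition~\ref{prop:point} shows that $u=Tf_\delta$ is at most $k=Cr^{2-n}$ outside $B_r(y)$, and the proof of Lemma~\ref{lem:T} shows that $\norm{\nabla u_k}_2^2\le Ck$. Hence the convergence in \eqref{eq:conv} also holds weakly in $W^{1,2}(\Omega\setminus\overline{B_r(y)})$, and the equation and the boundary condition pass to the limit.
\end{remark}

\section{The critical case}\label{sec6}

When $\vec\beta$ is only in $L^n(\Omega)$, the bounds \eqref{eq:main1} and \eqref{eq:main2} can fail \cite[Proposition 7.5]{KS}. What remains true is the following, which is \cite[Theorems 7.2 and 7.9, Proposition 7.11]{KS}.

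\begin{theorem}\label{thm:crit}
Let $\abs\Omega<\infty$ and assume \eqref{eq:ell} and \eqref{eq:low}. Then $L$ and $L\tran$ have Green's functions with $G(x,y)=g(y,x)\ge0$, and \eqref{eq:main3} holds. If also $d\ge\dv\vec c$, then \eqref{eq:main1} and \eqref{eq:main2} hold. The constants depend only on $n$, $\lambda$, $\Lambda$ and $\norm{\vec b-\vec c}_n$.
\end{theorem}
\begin{proof}
The first assertion is part i) of Proposition~\ref{prop:green}. If $d\ge\dv\vec c$, then $L\tran$ satisfies the same assumptions as $L$, with $(\bA\tran,\vec c,\vec b,d)$ in place of $(\bA,\vec b,\vec c,d)$. Proposition~\ref{prop:solve}, applied to $L\tran$, shows that $T$ satisfies the Lorentz bounds. Part ii) of Proposition~\ref{prop:green} gives the second assertion.
\end{proof}

\begin{remark}
In \cite{KS} the constants in the critical case are allowed to depend on $\abs\Omega$ and on
\[
r_{\vec\beta}(\kappa)=\inf\set{t>0:\norm{\vec\beta\chi_{\set{\abs{\vec\beta}\ge t}}}_n<\kappa},
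\]
for some $\kappa=\kappa(n,\lambda)$. Since $\norm{\vec\beta}_n\le\kappa+\abs\Omega^{1/n}r_{\vec\beta}(\kappa)$, Theorem~\ref{thm:crit} implies the estimates as they are stated there. A scale invariant form of \eqref{eq:main3} in the critical case was obtained earlier in \cite{Mou}.
\end{remark}

\end{document}
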